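# Higher-rank universal norms as alternating forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bullach and Daoud on the structure of higher-rank universal norms for $p$-adic representations. The exterior biduals at all layers of a $\mathbb Z_p$-extension are identified with alternating forms on a single Iwasawa module, and the theorem is then read off from one long exact sequence. The same description yields their Iwasawa-theoretic pairing.

## 1 Introduction

In a $\mathbb Z_p$-extension, the cohomology classes that are norms from every layer have a simpler Galois structure than the groups containing them. For $p$-units this goes back to Kuz'min [Ku] and Greither [Gr], and Kato [Ka] gives an account of the classical theory. Bullach and Daoud [BD] extended it to the exterior biduals of Rubin [Ru] and Burns–Sano [BS], in which higher-rank Euler systems take their values. The difficulty is that exterior biduals do not commute with base change. We avoid it by passing to ordinary exterior powers, which do.

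**Overview of results.** Let $L|K$ be a finite abelian extension, $L_\infty=\bigcup L_n$ a $\mathbb Z_p$-extension of $L$, and $T$ a $p$-adic representation of basic rank $r_T$, subject to the hypotheses of [BD] (see §3.1). Write $\Lambda$ and $A$ for the Iwasawa algebras of $L_\infty|L$ and $L_\infty|K$, and $A_n$ for the group ring of $L_n|K$. Let $\mathrm{NS}^r$ and $\mathrm{UN}^r_n$ be the modules of norm-coherent sequences and universal norms of rank $r$. We prove all three parts of [BD, Thm. 3.8], of which the first two read as follows.

**Theorem** (Thm. 3.5). *For $1\le r\le r_T$, the $\Lambda$-module $\mathrm{NS}^r$ is free of rank $[L:K]\binom{r_T}{r}$, and $\mathrm{NS}^r\otimes_AA_n\cong \mathrm{UN}^r_n$.*

The third part compares $\mathrm{UN}^r_n$ with the exterior bidual of $\mathrm{UN}^1_n$. Our argument shows in addition that the discrepancy is killed by $[L:K]^r$. We also recover the second theorem of [BD], on the module $\mathrm{NS}^b$ of basic sequences.

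**Theorem** (Thm. 3.8). *Let $I$ be the Fitting ideal of the second Iwasawa cohomology group and $Q$ the total quotient ring of $A$. Then there is a perfect pairing $\mathrm{NS}^{r_T}/\mathrm{NS}^b\times A/I^{**}\to Q/A$.*

Both follow from the existence of a finitely generated $A$-module $X$ with
$$\bigcap\nolimits^r_{A_n}H^1_\Sigma(\mathcal O_{L_n,S},T)=\operatorname{Hom}_A\Big(\bigwedge\nolimits^r_AX,\ A_n\Big)$$
for all $r$ and $n$, corestriction being reduction of the values. On the right the rank occurs only in the first argument and the level only in the second. Higher rank is therefore no harder than rank one.

**Relation to earlier work.** The proof of the structure theorem in [BD] uses three lemmas of Sakamoto on exterior biduals over rings satisfying Gorenstein and Serre conditions [Sa, Lem. B.12, B.15, C.1]. It also uses a base-change lemma for biduals, a Tor spectral sequence, a compactness lemma and a second rank computation at finite level. The pairing needs a further analysis at primes of height one. None of this is used here. The commutative algebra behind our proof of the structure theorem is that $\Lambda$ has global dimension two, together with Krull's intersection theorem. The arithmetic input is the same standard presentation of Iwasawa cohomology as in [BD], and it is proved in the appendix.

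Several ingredients are known. The module $X$ is a transpose in the sense of Auslander and Bridger [AB], and viewing Iwasawa cohomology as a $\Lambda$-dual is classical (see [Ja]). The closest precedent is Sakamoto's proof of [Sa, Lem. B.12]. It contains essentially the isomorphism of our Lemma 2.3, for more general rings, obtained by showing that certain kernels and cokernels are pseudo-null. The later treatments [BB, §2] and [SK, §2.1] build on his results. The simplification here consists in proving that isomorphism by adjunction, and in using it to represent the whole tower by one module.

## 2 Preliminaries on exterior biduals

Let $p$ be an odd prime, $\mathcal R$ the ring of integers of a finite extension of $\mathbb Q_p$, and $\mathcal G$ a finite abelian group. Let $\Gamma\cong\mathbb Z_p$ have topological generator $\gamma$, let $\Gamma^n$ be its subgroup of index $p^n$, and put $\Gamma_n=\Gamma/\Gamma^n$. Set
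$$\Lambda=\mathcal R[[\Gamma]],\qquad A=\Lambda[\mathcal G],\qquad \omega_n=\gamma^{p^n}-1,\qquad A_n=A/\omega_nA=\mathcal R[\Gamma_n\times\mathcal G].$$
Each $\omega_n$ is a non-zero-divisor, and $A=\varprojlim A_n$. All modules in this section are finitely generated. Hom and Ext groups always carry their natural module structure, with no involution.

### 2.1 Definition and first properties

Let $(D,B)$ be either $(\Lambda,A)$ or $(\mathcal R,A_n)$, so that $B=D[\Delta]$ for a finite abelian group $\Delta$. For a $B$-module $Y$, put $Y^*=\operatorname{Hom}_B(Y,B)$ and let $\iota_Y\colon Y\to Y^{**}$ be the evaluation map.

**(2.1) Definition.** The $r$-th *exterior bidual* of a $B$-module $M$ is $\bigcap^r_BM=\big(\bigwedge^r_B(M^*)\big)^*$.

The pairing $(m_1\wedge\dots\wedge m_r,\ f_1\wedge\dots\wedge f_r)\mapsto\det(f_i(m_j))$ gives a map $\bigwedge^r_BM\to\bigcap^r_BM$, which is bijective if $M$ is free.

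**(2.2) Lemma.** *Let $Y$ be a $B$-module.*

(a) *The dual $Y^*$ is $D$-free, of the same $D$-rank as $Y$.*

(b) *If $Y$ is $D$-free, then $\iota_Y$ is bijective and $\operatorname{Ext}^1_B(Y,B)=0$.*

*Proof.* Taking the coefficient of $1\in\Delta$ gives the familiar natural isomorphism
$$Y^*\cong\operatorname{Hom}_D(Y,D),\tag{1}$$
whose inverse sends $f$ to $y\mapsto\sum_{\sigma\in\Delta}f(\sigma^{-1}y)\sigma$. Dualising a finite presentation of $Y$ over $D$ shows that this module is the kernel of a map between free $D$-modules of finite rank. As $D$ is local of global dimension at most two, it is free. This gives (a).

Applied twice, (1) identifies $\iota_Y$ with the evaluation map over $D$. Applied to a $B$-free resolution of $Y$, it gives $\operatorname{Ext}^1_B(Y,B)\cong\operatorname{Ext}^1_D(Y,D)$. This gives (b). ∎

**(2.3) Lemma.** *For every $B$-module $Y$ and every $r\ge1$, pull-back along $\iota_Y$ is an isomorphism, natural in $Y$,*
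$$\bigcap\nolimits^r_B(Y^*)=\Big(\bigwedge\nolimits^r_BY^{**}\Big)^*\xrightarrow{\ \sim\ }\Big(\bigwedge\nolimits^r_BY\Big)^*.$$

*Proof.* The map $(\iota_Y)^*\colon Y^{***}\to Y^*$ is a left inverse of $\iota_{Y^*}$, which is bijective by Lemma 2.2. So $(\iota_Y)^*$ is bijective, and hence so is
$$(Z\otimes_BY^{**})^*=\operatorname{Hom}_B(Z,Y^{***})\longrightarrow\operatorname{Hom}_B(Z,Y^*)=(Z\otimes_BY)^*$$
for every $B$-module $Z$. Changing one variable at a time, we see that pull-back is a bijection from $r$-linear forms on $Y^{**}$ to $r$-linear forms on $Y$. It commutes with permutations of the variables, so it restricts to a bijection between antisymmetric forms. These are the alternating forms, because $2\in B^\times$. ∎

### 2.2 Behaviour in towers

For an $A$-module $Y$, put
$$F_n(Y)=\operatorname{Hom}_A(Y,A_n).$$
The projections $A_m\to A_n$ make these modules an inverse system.

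**(2.4) Proposition.** *The following hold naturally in $Y$.*

(a) $\bigcap^r_{A_n}F_n(Y)\cong F_n\big(\bigwedge^r_AY\big)$ *for all $r\ge1$.*

(b) $\varprojlim_nF_n(Y)=Y^*$.

(c) *There is an exact sequence*
$$0\to Y^*/\omega_nY^*\to F_n(Y)\xrightarrow{\ \delta_n\ }\operatorname{Ext}^1_A(Y,A)^{\Gamma^n}\to0,$$
*and $\ker\delta_n$ is the set of elements that lift to $F_m(Y)$ for every $m\ge n$.*

*Proof.* The module $F_n(Y)$ is the $A_n$-dual of $Y\otimes_AA_n$, and exterior powers commute with base change. So (a) is Lemma 2.3 for $Y\otimes_AA_n$. Claim (b) holds because $A=\varprojlim A_n$.

The sequence in (c) comes from applying $\operatorname{Hom}_A(Y,-)$ to
$$0\to A\xrightarrow{\ \omega_n\ }A\to A_n\to0.$$
Elements coming from $Y^*$ clearly lift to every level. Conversely, suppose that $u\in F_n(Y)$ has a lift $u_m\in F_m(Y)$ for each $m\ge n$. The displayed sequence for $m$ maps to the one for $n$ by $\omega_m/\omega_n$ on the left, the identity in the middle and the projection on the right. Hence
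$$\delta_n(u)=(\omega_m/\omega_n)\,\delta_m(u_m).$$
Each $\omega_{i+1}/\omega_i$ has augmentation $p$, so it lies in the maximal ideal $\mathfrak m$ of $\Lambda$. Thus $\delta_n(u)\in\mathfrak m^{m-n}\operatorname{Ext}^1_A(Y,A)$ for all $m\ge n$. This Ext group is finitely generated over $\Lambda$, so Krull's intersection theorem gives $\delta_n(u)=0$. ∎

## 3 Higher-rank universal norms

### 3.1 The set-up

Let $L|K$ be an abelian extension of number fields with group $\mathcal G$, split at all archimedean places. Let $L_\infty|L$ be a $\mathbb Z_p$-extension with group $\Gamma$ and layers $L_n$, which is Galois over $K$ with group $\Gamma\times\mathcal G$. (In [BD] finite places are also forbidden to split completely in $L_\infty$. We do not need this.)

Let $T$ be a free $\mathcal R$-module of finite rank with a continuous action of $G_K$. Let $S$ be a finite set of places of $K$ containing the archimedean places, those above $p$, and those at which $T$ or $L|K$ ramifies. Let $\Sigma$ be a finite set of places disjoint from $S$. Writing $\kappa_w$ for the residue field at $w$, define $\mathrm R\Gamma_\Sigma(\mathcal O_{L_n,S},T)$ as the mapping fibre of
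$$\mathrm R\Gamma(\mathcal O_{L_n,S},T)\to\bigoplus_{w\mid v,\ v\in\Sigma}\mathrm R\Gamma(\kappa_w,T).$$
Its cohomology groups are $H^i_\Sigma(\mathcal O_{L_n,S},T)$, and their limits under corestriction are $H^i_{\Sigma,\mathrm{Iw}}(\mathcal O_{L,S},T)$. We abbreviate
$$H_n=H^1_\Sigma(\mathcal O_{L_n,S},T),\qquad H=H^1_{\Sigma,\mathrm{Iw}}(\mathcal O_{L,S},T).$$
We assume [BD, Hyp. 3.1] throughout.

**(3.1) Hypotheses.**

1. $H^0_\Sigma(\mathcal O_{L_n,S},T)=0$ for all $n$.
2. The integer $r_T=\sum_{v\mid\infty}\operatorname{rk}_{\mathcal R}H^0(K_v,T^*(1))$ is positive, where $T^*(1)=\operatorname{Hom}_{\mathcal R}(T,\mathcal R(1))$.
3. $H_n$ is $\mathcal R$-torsion-free for all $n\ge0$.
4. $H^2_{\Sigma,\mathrm{Iw}}(\mathcal O_{L,S},T)$ is $\Lambda$-torsion.

The following standard fact (compare [BS, Prop. 2.22]) is our only arithmetic input. It is proved in the appendix.

**(3.2) Proposition.** *There are an integer $t\ge0$, a free $A$-module $P$ of rank $r_T+t$ and a map $\psi=(\psi_1,\dots,\psi_t)\colon P\to A^t$ with the following property. The complex $[P\to A^t]$, placed in degrees one and two, reduces modulo $\omega_n$ to a representative of $\mathrm R\Gamma_\Sigma(\mathcal O_{L_n,S},T)$, and the reduction maps between levels induce corestriction.*

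Put $P_n=P\otimes_AA_n$, so that $H_n=\ker(P_n\to A_n^t)$. In the limit, $\ker\psi=H$ and $\operatorname{coker}\psi=H^2_{\Sigma,\mathrm{Iw}}(\mathcal O_{L,S},T)$. Define
$$X=P^*/\langle\psi_1,\dots,\psi_t\rangle.$$
A homomorphism $X\to A_n$ is an element of $\operatorname{Hom}_A(P^*,A_n)=P_n$ killed by every $\psi_i$, and similarly for $A$. Hence
$$F_n(X)=H_n,\qquad X^*=H.\tag{2}$$

The total quotient ring $Q=\operatorname{Frac}(\Lambda)[\mathcal G]$ of $A$ is a product of fields. Write $M_Q=Q\otimes_AM$. By Hypothesis 3.1(4), the sequence
$$0\to H_Q\to P_Q\xrightarrow{\ \psi\ }Q^t\to0\tag{3}$$
is exact. So $H_Q$ and its $Q$-dual $X_Q$ are free of rank $r_T$.

### 3.2 The structure theorem

**Definition of universal norms.** In [BD], the corestriction $\mathrm{cores}^r_{m,n}\colon\bigcap^r_{A_m}H_m\to\bigcap^r_{A_n}H_n$ is defined by restricting the projection $\bigwedge^r_{A_m}P_m\to\bigwedge^r_{A_n}P_n$. The next lemma shows that this makes sense, and computes it.

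**(3.3) Lemma.** *Let $r\ge1$. The maps $\bigcap^r_{A_n}H_n\to\bigcap^r_{A_n}P_n=\bigwedge^r_{A_n}P_n$ are injective, and the projections preserve their images. The resulting inverse system is $\big(F_n(\bigwedge^r_AX)\big)_n$.*

*Proof.* Applying Proposition 2.4(a) to the surjection $P^*\to X$ and using (2), we get a commutative square
$$\begin{array}{ccc}\bigcap^r_{A_n}H_n&\longrightarrow&\bigwedge^r_{A_n}P_n\\ \downarrow{\scriptstyle\cong}&&\downarrow{\scriptstyle\cong}\\ F_n(\bigwedge^r_AX)&\longrightarrow&F_n(\bigwedge^r_AP^*).\end{array}$$
The bottom map is injective because $\bigwedge^r_AP^*\to\bigwedge^r_AX$ is onto. The right-hand map is given by the determinant pairing. Both commute with reduction from level $m$ to level $n$. ∎

The maps $\mathrm{cores}^r_{m,n}$ do not depend on $\psi$. Indeed, the biduals are $\mathcal R$-free, and after inverting $p$ these maps are the exterior powers of the usual corestriction.

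**(3.4) Definition.** The module of *norm-coherent sequences* of rank $r$ is $\mathrm{NS}^r=\varprojlim_n\bigcap^r_{A_n}H_n$. The module $\mathrm{UN}^r_n$ of *universal norms* consists of the elements of $\bigcap^r_{A_n}H_n$ that lie in the image of $\mathrm{cores}^r_{m,n}$ for every $m\ge n$.

**The descent isomorphism.** We can now prove the main theorem.

**(3.5) Theorem** (Bullach–Daoud). *Let $1\le r\le r_T$ and $n\ge0$.*

(a) *The module $\mathrm{NS}^r$ is naturally isomorphic to $\bigcap^r_AH$, and is $\Lambda$-free of rank $[L:K]\binom{r_T}{r}$.*

(b) *Projection to level $n$ induces an isomorphism of $A_n$-modules $\mathrm{NS}^r\otimes_AA_n\cong\mathrm{UN}^r_n$. Consequently $\mathrm{UN}^r_n$ is $\mathcal R[\Gamma_n]$-free of rank $[L:K]\binom{r_T}{r}$.*

(c) *There is an exact sequence*
$$0\to\mathrm{UN}^r_n\to\bigcap\nolimits^r_{A_n}\mathrm{UN}^1_n\to\operatorname{Ext}^1_A\Big(\bigwedge\nolimits^r_AH^*,A\Big)^{\Gamma^n}\to0.$$
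*Its last term is a finite $p$-group killed by $[L:K]^r$. In particular, that term is zero if $p\nmid[L:K]$.*

**(3.6) Remark.** Apart from the annihilator in (c), this is [BD, Thm. 3.8], together with the identification $\mathrm{NS}^r\cong\bigcap^r_AH$ that is quoted there from [Sa]. Hypothesis 3.1(4) is used only to compute the rank.

*Proof of Theorem 3.5.* Put $W=\bigwedge^r_AX$. By Lemma 3.3 and Proposition 2.4(b),(c),
$$\mathrm{NS}^r=W^*,\qquad\mathrm{UN}^r_n=W^*/\omega_nW^*.$$
By Lemma 2.3 and (2), $W^*=\bigcap^r_AH$. Since $W_Q=\bigwedge^r_QX_Q$ is $Q$-free of rank $\binom{r_T}{r}$, Lemma 2.2(a) shows that $W^*$ is $\Lambda$-free of rank $|\mathcal G|\binom{r_T}{r}$. This proves (a) and (b).

For (c) we replace $X$ by $X'=X^{**}=H^*$ and put $W'=\bigwedge^r_AX'$. By Lemma 2.3, the map $\iota_X$ induces isomorphisms $(X')^*\cong X^*$ and $(W')^*\cong W^*$. By Lemma 2.2, the module $X'$ is $\Lambda$-free and $\operatorname{Ext}^1_A(X',A)=0$. Proposition 2.4(c) therefore shows that $F_n(\iota_X)$ maps $F_n(X')$ isomorphically onto $X^*/\omega_nX^*=\mathrm{UN}^1_n$. Using Proposition 2.4(a), we obtain
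$$F_n(W')\cong\bigcap\nolimits^r_{A_n}\mathrm{UN}^1_n,\qquad(W')^*/\omega_n(W')^*\cong\mathrm{UN}^r_n.$$
So the required sequence is Proposition 2.4(c) for $Y=W'$. By naturality, its first map is compatible with the maps of both terms to $\bigcap^r_{A_n}H_n$.

Finally, multiplication by $|\mathcal G|$ on $X'$ is the composite of the $A$-linear maps
$$X'\to A\otimes_\Lambda X'\to X',\qquad x\mapsto\sum_{g\in\mathcal G}g\otimes g^{-1}x,\qquad a\otimes x\mapsto ax,$$
where $A$ acts on the middle term through the first factor. That term is $A$-free. Taking exterior powers, we see that multiplication by $|\mathcal G|^r$ on $W'$ factors through a free module, and so kills $\operatorname{Ext}^1_A(W',A)$. The $\Gamma^n$-invariants of this module are finitely generated over $A_n$, hence over $\mathbb Z_p$. They therefore form a finite $p$-group. ∎

### 3.3 The pairing

**Basic norms.** Write $s=r_T$, and put
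$$I=\operatorname{Fitt}^0_A\big(H^2_{\Sigma,\mathrm{Iw}}(\mathcal O_{L,S},T)\big).$$
This is the ideal generated by the $t\times t$ minors of $\psi$, and $QI=Q$ by (3).

The module $\mathrm{NS}^b$ of *basic norm-coherent sequences* is the image of $\det P\otimes(\det A^t)^{-1}$ in $\bigwedge^s_QH_Q$ under the isomorphism of determinants attached to (3). (The complex used in [BD] has one more free direct summand, whose determinant is trivialised there by a choice of basis. This does not change the image.)

Explicitly, fix a generator $e$ of $\bigwedge^{s+t}_AP$. Choose $u_1,\dots,u_t\in P_Q$ with $\psi_i(u_j)=\delta_{ij}$, and a basis $h_1,\dots,h_s$ of $H_Q$ scaled so that
$$e=h_1\wedge\dots\wedge h_s\wedge u_1\wedge\dots\wedge u_t.$$
Then $\mathrm{NS}^b$ is $A$-free on $\eta=h_1\wedge\dots\wedge h_s$, and every basis of $\mathrm{NS}^b$ arises from some $e$. Both $\mathrm{NS}^b$ and $\mathrm{NS}^s=(\bigwedge^s_AX)^*$ lie in
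$$Q\eta=\bigwedge\nolimits^s_QH_Q=\operatorname{Hom}_A\Big(\bigwedge\nolimits^s_AX,\ Q\Big).$$
For $J\subseteq Q$, put $J^{-1}=\{q\in Q: qJ\subseteq A\}$.

**(3.7) Lemma.** *We have $\mathrm{NS}^s=I^{-1}\eta$. In particular, $\mathrm{NS}^b\subseteq\mathrm{NS}^s$.*

*Proof.* Let $x_1,\dots,x_s\in P^*$. Since $\psi_i(h_j)=0$ and $\psi_i(u_j)=\delta_{ij}$,
$$\eta(x_1\wedge\dots\wedge x_s)=\det(x_i(h_j))=(x_1\wedge\dots\wedge x_s\wedge\psi_1\wedge\dots\wedge\psi_t)(e).$$
As $\{x_1,\dots,x_s\}$ runs over the $s$-element subsets of a basis of $P^*$, these values are the $t\times t$ minors of $\psi$, up to units. So $\eta(\bigwedge^s_AX)=I$, and $q\eta$ takes values in $A$ exactly when $q\in I^{-1}$. ∎

Call a finitely generated $A$-submodule $J\subseteq Q$ with $QJ=Q$ a *fractional ideal*. Every $A$-linear map $J\to Q$ is multiplication by a unique element of $Q$, so $J^*=J^{-1}$. In particular $I^{**}=(I^{-1})^{-1}$ is an ideal of $A$.

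**(3.8) Theorem** (Bullach–Daoud).

(a) *There is an isomorphism $\operatorname{Ext}^1_A(\mathrm{NS}^s/\mathrm{NS}^b,A)\cong A/I^{**}$, induced by the pairing in* (b).

(b) *The pairing*
$$\mathrm{NS}^s/\mathrm{NS}^b\times A/I^{**}\to Q/A,\qquad(q\eta,a)\mapsto qa,$$
*is perfect: it identifies each factor with $\operatorname{Hom}_A(-,Q/A)$ of the other.*

(c) *There is an injective pseudo-isomorphism of $\Lambda$-modules $\mathrm{NS}^s/\mathrm{NS}^b\to A/I$. If $p\nmid[L:K]$, it can be chosen $A$-linear.*

**(3.9) Remark.** (a) The computation of the values of $\eta$ is that of [BS, Prop. A.2]. The statement of Lemma 3.7 is not new either: it is dual to [BD, Lem. 2.7(d)], and the inclusion $I\cdot\mathrm{NS}^s\subseteq\mathrm{NS}^b$ is a case of [SK, Prop. 2.1(3)]. Top exterior powers of Iwasawa modules are also related to Fitting ideals in [BCG+].

(b) Theorem 3.8 is [BD, Thm. 3.16], except that in part (c) of that result the action on $A/I$ is inverted. With the natural actions, the inversion has to be omitted. To see this, take $K=L=\mathbb Q$, the cyclotomic tower, $\Sigma=\varnothing$ and $S=\{\infty,p,\ell\}$ with $\ell$ inert in the tower. The layers have class number prime to $p$ and two finite places above $S$, so the second Iwasawa cohomology group of $\mathbb Z_p(1)$ is $\mathbb Z_p$.

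For a non-trivial character $\rho\colon\Gamma\to1+p\mathbb Z_p$, the twist $T=\mathbb Z_p(1)\otimes\rho$ then satisfies Hypotheses 3.1 and has $I=(\gamma-\rho(\gamma))$. By Lemma 3.7, $\mathrm{NS}^1/\mathrm{NS}^b\cong\mathbb Z_p(\rho)$, which is not pseudo-isomorphic to $\mathbb Z_p(\rho^{-1})$.

*Proof of Theorem 3.8.* Lemma 3.7 identifies $\mathrm{NS}^s/\mathrm{NS}^b$ with $M=I^{-1}/A$.

Let $J'\subseteq J$ be fractional ideals with $J$ free over $\Lambda$. Since $\operatorname{Ext}^1_A(J,A)=0$, every map $J\to Q/A$ lifts to $Q$, and so is multiplication by some $q\in Q$. It vanishes on $J'$ exactly when $q\in(J')^{-1}$, and is zero exactly when $q\in J^{-1}$. Hence
$$\operatorname{Hom}_A(J/J',Q/A)=(J')^{-1}/J^{-1}.$$
By Lemma 2.2, the module $I^{-1}=I^*$ is $\Lambda$-free and $(I^{**})^{-1}=I^{-1}$. The cases $(J,J')=(I^{-1},A)$ and $(J,J')=(A,I^{**})$ now give (b).

The $Q$-modules $\operatorname{Ext}^i_A(M,Q)$ vanish, because a non-zero element of $\Lambda$ kills $M$. So $\operatorname{Ext}^1_A(M,A)=\operatorname{Hom}_A(M,Q/A)$, and (a) follows from (b).

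For (c), note that by (1) the $\Lambda$-dual of the inclusion $A\subseteq I^{-1}$ is $I^{**}\subseteq A$. Thus $M$ and $A/I^{**}$ are the cokernels of a non-singular square matrix over $\Lambda$ and of its transpose. At a height-one prime of $\Lambda$, these matrices have the same elementary divisors, and the torsion-free module $I$ agrees with its bidual. So the torsion modules $M$ and $A/I$ have isomorphic localisations at all such primes, and the structure theorem for $\Lambda$-modules gives a pseudo-isomorphism $M\to A/I$. It is injective because $M$ has projective dimension at most one, and hence no non-zero finite submodule.

If $p\nmid|\mathcal G|$, then $A$ is a product of power series rings in one variable over complete discrete valuation rings. The same argument then applies over each factor in place of $\Lambda$. ∎

## Appendix

### A A presentation of Iwasawa cohomology

Here we prove Proposition 3.2. For a quotient ring $B$ of $A$, let $T_B=T\otimes_{\mathcal R}B$, where $G_K$ acts on $B$ by the inverse of the tautological character. Put $C(B)=\mathrm R\Gamma_\Sigma(\mathcal O_{K,S},T_B)$. Let $G_{K,S}$ be the Galois group of the maximal extension of $K$ unramified outside $S$. We use the following general facts.

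* By Shapiro's lemma, $C(A_n)\cong\mathrm R\Gamma_\Sigma(\mathcal O_{L_n,S},T)$, and the projections $A_m\to A_n$ induce corestriction.
* The complex $C(A)$ is perfect, and the natural map $C(A)\otimes^{\mathbb L}_AB\to C(B)$ is an isomorphism. This is [FK, Prop. 1.6.5], applied to $G_{K,S}$ and to the absolute Galois groups of the $\kappa_v$ for $v\in\Sigma$.
* As $p$ is odd, $\operatorname{cd}_pG_{K,S}\le2$ [NSW, (8.3.18)].
* For a finite-dimensional representation $V$ of $G_{K,S}$ over a finite field of characteristic $p$, Tate's Euler characteristic formula [NSW, (8.7.4)] reads
$$\sum_{i=0}^2(-1)^{i+1}\dim H^i(G_{K,S},V)=\sum_{v\mid\infty}\big([K_v:\mathbb R]\dim V-\dim H^0(K_v,V)\big).$$

The ring $A$ is a finite product of local rings. Fix a factor $B$, with residue field $k$. A minimal free complex representing $C(B)$ has rank $d_i=\dim_kH^i(C(k))$ in degree $i$. Since $\operatorname{cd}_pG_{K,S}\le2$ and finite fields have cohomological dimension one, $d_i=0$ unless $0\le i\le2$.

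Let $\pi$ be a uniformiser of $\mathcal R$. Hypotheses 3.1(1) and (3) and the exact sequence
$$H^0(C(A_0))\to H^0(C(A_0/\pi))\to H^1(C(A_0))[\pi]$$
show that the middle term vanishes. As $k$ is a residue field of the Artinian ring $A_0/\pi$, it embeds in that ring as a module. So $H^0(C(k))\subseteq H^0(C(A_0/\pi))$, and $d_0=0$.

The terms at $v\in\Sigma$ have Euler characteristic zero, so $d_1-d_2$ is given by Tate's formula for $V=T_k$. Archimedean places split in $L$, so their decomposition groups act trivially on $k$. A complex place therefore contributes the rank of $T$, and a real place the rank of the $(-1)$-eigenspace of complex conjugation on $T$. In both cases this is the rank of $H^0(K_v,T^*(1))$. Hence $d_1-d_2=r_T$.

Adding copies of $[B\xrightarrow{1}B]$ in degrees one and two, we can make the rank in degree two equal to the same integer $t$ on all factors. The product of the resulting complexes is a representative $[A^{r_T+t}\to A^t]$ of $C(A)$. It has the required property by the first two facts above. ∎

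## References

[AB] M. Auslander and M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[BB] D. Bullach and D. Burns, *On Euler systems and Nekovář–Selmer complexes*, arXiv:2509.13894.

[BCG+] F. Bleher, T. Chinburg, R. Greenberg, M. Kakde, R. Sharifi and M. Taylor, *Exterior powers in Iwasawa theory*, J. Eur. Math. Soc. 24 (2022), 967–1005.

[BD] D. Bullach and A. Daoud, *On universal norms for $p$-adic representations in higher-rank Iwasawa theory*, arXiv:2007.07454.

[BS] D. Burns and T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems*, arXiv:1612.06187.

[FK] T. Fukaya and K. Kato, *A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory*, Amer. Math. Soc. Transl. Ser. 2, 219 (2006), 1–85.

[Gr] C. Greither, *Sur les normes universelles dans les $\mathbb Z_p$-extensions*, J. Théor. Nombres Bordeaux 6 (1994), 205–220.

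[Ja] U. Jannsen, *A spectral sequence for Iwasawa adjoints*, Münster J. Math. 7 (2014), 135–148.

[Ka] K. Kato, *Universal norms of $p$-units in some non-commutative Galois extensions*, Doc. Math., Extra Vol. Coates (2006), 551–565.

[Ku] L. V. Kuz'min, *The Tate module of algebraic number fields*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 267–327.

[NSW] J. Neukirch, A. Schmidt and K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer, 2008.

[Ru] K. Rubin, *A Stark conjecture "over $\mathbb Z$" for abelian $L$-functions with multiple zeros*, Ann. Inst. Fourier 46 (1996), 33–62.

[Sa] R. Sakamoto, *A higher rank Euler system for the multiplicative group over a totally real field*, arXiv:2002.04871 (numbering as quoted in [BD]).

[SK] R. Sakamoto and M. Kurihara, *Rigidity of Euler systems*, arXiv:2612.45767.
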